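\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Reduced distance based at singular time]{A SHORT CONSTRUCTION OF THE REDUCED DISTANCE BASED AT SINGULAR TIME}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Enders: on a Ricci flow of type A, Perelman's reduced distances subconverge as the base time approaches the singular time, and the limit satisfies Perelman's differential inequality. All the uniform derivative bounds come from one affine change of time along an arbitrary curve.
\end{abstract}
\maketitle

\section{Introduction}

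Perelman \cite{Pe} attached to each space-time point $(p,t_0)$ of a solution to Hamilton's Ricci flow \cite{Ha}
$$\partial_t g=-2Ric$$
a function $l_{p,t_0}$, the reduced distance. It obeys
\begin{equation}\label{di}
-\partial_t l-\Delta l+|\nabla l|^2-R+\frac{n}{2(t_0-t)}\ge 0,
\end{equation}
and this is the source of the monotonicity of the reduced volume. To study a singularity forming at time $T$, one would like to take $t_0=T$. Enders \cite{En} showed that this can be done under a curvature bound which he named type A: if $t_i\nearrow T$, then a subsequence of $l_{p,t_i}$ converges, and the limit satisfies (\ref{di}) with $t_0=T$. We reprove this as Theorem \ref{main}.

\smallskip

Naber \cite{Na} found the type I case independently, and the result underlies the analysis of type I singularities in \cite{Na} and \cite{EMT}. A related function had been considered for the K\"ahler--Ricci flow by Hamilton and Sesum \cite{HS}. The proofs of Enders and Naber each have two substantial parts. First they bound the derivatives of $l_{p,t_i}$ by working along minimizing $\mathcal L$-geodesics. Enders integrates a differential inequality for the speed, as do Cheng and Zhang in their more recent local estimates \cite[Section 3]{CZ}, while Naber estimates Perelman's Harnack integral. Then they prove that the gradients converge strongly, in order to pass to the limit in $|\nabla l|^2$. This follows Morgan and Tian \cite{MT} and uses a second inequality of Perelman.

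We replace the first part by a single comparison of curves, Lemma \ref{lip}. It uses no minimizer, no $\mathcal L$-geodesic equation and no variation formula. We omit the second part, because (\ref{di}) is linear in the reduced volume density. The only fact about the reduced distance that we quote for the proof is (\ref{di}) at a regular base time, which is also the starting point of \cite{En} and \cite{Na}.

\smallskip

Both devices have precedents. Reparametrization is an established route to Lipschitz bounds in the calculus of variations \cite{DF}, \cite{Ma}, and Davini \cite{Da} uses it for value functions when no minimizers are available. The closest argument for the reduced distance is that of Ye \cite[Section 2]{Ye}. He makes room for a short geodesic by doubling the speed of a minimizer on a short interval, and for this he needs a pointwise speed bound from the $\mathcal L$-geodesic equation. We spread the change of speed over an interval of fixed length, so that the action itself controls the error. The linear form of (\ref{di}) is due to Perelman and appears in Enders' statement. Its stability under limits is standard; compare the treatment of asymptotic solitons in \cite{KL}.

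\section{Background on Ricci flow}

Here we fix notation and state the results that the proof takes as given.

\subsection{The equation}\label{equation}
As in \cite{En}, a \textbf{Ricci flow on $[0,T)$}, $T<\infty$, is a smooth solution of $\partial_tg=-2Ric$ on a connected manifold $M^n$, with complete time slices and with curvature bounded on $M\times[0,k]$ for every $k<T$. In particular, the metrics $g(t)$, $t\in[0,k]$, are uniformly equivalent to $g(0)$.

The scalar curvature evolves by $\partial_tR=\Delta R+2|Ric|^2$. The maximum principle gives $R\ge\inf_MR(\cdot,0)$, so we may fix a constant $A$ with
\begin{equation}\label{A}
R+A\ge1\qquad\text{on }M\times[0,T).
\end{equation}
Shi's estimates \cite{Shi} bound each covariant derivative of the curvature on $M\times[a,k]$ for $0<a<k<T$. Hence
\begin{equation}\label{shi}
\sup_{M\times[a,k]}\big(|Ric|+|\partial_tR|\big)<\infty .
\end{equation}

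\subsection{Perelman's reduced distance}

\begin{definition}
Let $p,q\in M$ and $0<t<t_0<T$. The \textbf{reduced distance based at $(p,t_0)$} is
$$l_{p,t_0}(q,t):=\frac{1}{2\sqrt{t_0-t}}\,\inf_\gamma\int_t^{t_0}\sqrt{t_0-\sigma}\,\Big(|\dot\gamma(\sigma)|^2_{g(\sigma)}+R(\gamma(\sigma),\sigma)\Big)\,d\sigma,$$
where $\gamma:[t,t_0]\to M$ ranges over piecewise $C^1$ curves from $q$ to $p$.
\end{definition}

Write $d\mu=dvol_{g(t)}\,dt$. A \textbf{test function} is a nonnegative Lipschitz function with compact support in $M\times(0,t_0)$. For $t_0\le T$, a locally Lipschitz function $l$ on $M\times(0,t_0)$ satisfies (\ref{di}) \textbf{in the sense of distributions} if
\begin{equation}\label{weak}
\int\Big[\Big(-\partial_tl+|\nabla l|^2-R+\frac n{2(t_0-t)}\Big)\phi+\langle\nabla l,\nabla\phi\rangle\Big]d\mu\ge0
\end{equation}
for all test functions $\phi$. The coefficients of $\phi$ and $\nabla\phi$ are locally bounded, so by mollification it is equivalent to require this only for smooth test functions.

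\begin{theorem}[{\cite[Section 7]{Pe}; see \cite[Theorem 2.20]{Ye}}]\label{perelman}
For each $(p,t_0)\in M\times(0,T)$, the function $l_{p,t_0}$ is locally Lipschitz on $M\times(0,t_0)$ and satisfies (\ref{di}) in the sense of distributions.
\end{theorem}

\section{Reduced distance based at singular time}

\subsection{Type A Ricci flows}

\begin{definition}[\cite{En}]
A Ricci flow on $[0,T)$ has \textbf{type A} if $|Rm|\le C_0(T-t)^{-r}$ on $M\times[0,T)$ for some $C_0>0$ and some $1\le r<\frac32$.
\end{definition}

The case $r=1$ is the type I condition. We use type A only once, through its consequence
\begin{equation}\label{E}
E_p:=1+\int_0^T\sqrt{T-\sigma}\,\big(R(p,\sigma)+A\big)\,d\sigma<\infty\qquad(p\in M).
\end{equation}

\subsection{Main Theorem}

\begin{theorem}[Enders]\label{main}
Consider a type A Ricci flow $(M^n,g(t))$ on $[0,T)$, a point $p\in M$ and times $t_i\nearrow T$. A subsequence of $l_{p,t_i}$ converges in $C^0_{loc}(M\times(0,T))$ to a locally Lipschitz function $l_{p,T}$, and
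$$-\partial_tl_{p,T}-\Delta l_{p,T}+|\nabla l_{p,T}|^2-R+\frac n{2(T-t)}\ge0$$
in the sense of distributions. This is equivalent to the distributional inequality
$$\square^*v_{p,T}\le0,$$
where $\square^*=-\partial_t-\Delta+R$ and $v_{p,T}=(4\pi(T-t))^{-n/2}e^{-l_{p,T}}$.
\end{theorem}

\noindent\textbf{Proof.} We prove a Lipschitz estimate, extract a limit, and verify the inequality.

\smallskip

\noindent 1. \emph{The estimate.} Fix a base point $(p,t_0)$. For $V\in TM$ and $z\in M$ put
$$K(\sigma,V):=\sqrt{t_0-\sigma}\,|V|^2_{g(\sigma)},\qquad P(\sigma,z):=\sqrt{t_0-\sigma}\,\big(R(z,\sigma)+A\big).$$
Both are nonnegative by (\ref{A}). Call $\mathcal A(\gamma):=\int\big(K(\sigma,\dot\gamma)+P(\sigma,\gamma)\big)d\sigma$ the action of $\gamma$. Taking the infimum over curves $\gamma:[t,t_0]\to M$ from $q$ to $p$, define
\begin{equation}\label{F}
F_{p,t_0}(q,t):=1+\inf_\gamma\mathcal A(\gamma)=1+2\sqrt{t_0-t}\;l_{p,t_0}(q,t)+\tfrac23A\,(t_0-t)^{3/2}.
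\end{equation}

\begin{lemma}\label{lip}
For any Ricci flow on $[0,T)$ and any $0<a<b<c<T$, there is a constant $C$ such that
$$\big|\log F_{p,t_0}(x,s)-\log F_{p,t_0}(y,t)\big|\le C\big(d_{g(0)}(x,y)+|s-t|\big)$$
for all $(x,s),(y,t)\in M\times[a,b]$ and all $(p,t_0)\in M\times[c,T)$.
\end{lemma}

\begin{proof}
Let $k=\frac{b+c}2$. For $\sigma\in[a,k]$ and $V\ne0$ we have $c-k\le t_0-\sigma\le T$ and
$$\partial_\sigma\log K=-\frac1{2(t_0-\sigma)}-\frac{2Ric(V,V)}{|V|_{g(\sigma)}^2},\qquad
\partial_\sigma\log P=-\frac1{2(t_0-\sigma)}+\frac{\partial_\sigma R}{R+A}.$$
By (\ref{A}), (\ref{shi}) and the equivalence of the metrics, there is a constant $C_1$, independent of $(p,t_0)$, such that for $\sigma\in[a,k]$
\begin{equation}\label{KP}
|\partial_\sigma\log K|,\ |\partial_\sigma\log P|\le C_1,\qquad\text{and}\qquad K+P\le C_1\ \text{ if }|V|_{g(0)}=1 .
\end{equation}
We show that $C:=C_1+\frac2{k-b}$ works.

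Let $d=d_{g(0)}(x,y)$ and $h=d+|s-t|$. By subdividing a minimizing $g(0)$-geodesic from $x$ to $y$, and the interval between $s$ and $t$, we may assume $h\le\frac{k-b}2$. Then $s+d<k$. Let $\theta:[t,k]\to[s+d,k]$ be the increasing affine bijection and $\lambda$ its slope. Since $|s+d-t|\le h$, we have $|\lambda-1|\le\frac h{k-b}\le\frac12$, and
\begin{equation}\label{theta}
|\theta(\sigma)-\sigma|\le h,\qquad|\log\lambda|\le\frac{2h}{k-b}.
\end{equation}

Given any curve $\gamma:[t,t_0]\to M$ from $y$ to $p$, define $\tilde\gamma:[s,t_0]\to M$ from $x$ to $p$ by
$$\tilde\gamma:=\begin{cases}
\text{a unit speed $g(0)$-geodesic from $x$ to $y$}&\text{on }[s,s+d],\\
\gamma\circ\theta^{-1}&\text{on }[s+d,k],\\
\gamma&\text{on }[k,t_0].
\end{cases}$$
The first piece has action at most $C_1d\le Ch$. By a change of variables, (\ref{KP}) and (\ref{theta}), the second has action
$$\int_t^k\Big(\lambda^{-1}K\big(\theta(\sigma),\dot\gamma(\sigma)\big)+\lambda\,P\big(\theta(\sigma),\gamma(\sigma)\big)\Big)d\sigma\le e^{Ch}\mathcal A(\gamma|_{[t,k]}).$$
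The third has action $\mathcal A(\gamma|_{[k,t_0]})\ge0$. Therefore
$$1+\mathcal A(\tilde\gamma)\le1+Ch+e^{Ch}\mathcal A(\gamma)\le e^{Ch}\big(1+\mathcal A(\gamma)\big).$$
Taking the infimum over $\gamma$ gives $F_{p,t_0}(x,s)\le e^{Ch}F_{p,t_0}(y,t)$. No order between $s$ and $t$ was assumed, so the two points may be exchanged.
\end{proof}

\noindent 2. \emph{The limit.} The constant curve at $p$ shows that $F_{p,t_i}(p,t)\le E_p$, which is finite by (\ref{E}). Fix $0<a<b<c<T$. Once $t_i\ge c$, Lemma \ref{lip} says that $\log F_{p,t_i}$ is $C$-Lipschitz on $M\times[a,b]$, and so
$$0\le\log F_{p,t_i}(q,t)\le\log E_p+C\,d_{g(0)}(p,q)$$
there. Since $c-b\le t_i-t\le T$, solving (\ref{F}) for $l_{p,t_i}$ shows that these functions are uniformly bounded and uniformly Lipschitz on each compact subset of $M\times[a,b]$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges in $C^0_{loc}(M\times(0,T))$ to a locally Lipschitz function $l_{p,T}$.

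\smallskip

\noindent 3. \emph{The inequality.} Let $t_0\le T$, let $l$ be any locally Lipschitz function on $M\times(0,t_0)$, and set $v=(4\pi(t_0-t))^{-n/2}e^{-l}$. As $v$ is positive and locally Lipschitz, $\psi\mapsto\phi=v\psi$ is a bijection of the set of test functions. Almost everywhere we have $\nabla v=-v\nabla l$ and $\partial_tv=\big(\frac n{2(t_0-t)}-\partial_tl\big)v$. So the left side of (\ref{weak}) equals
\begin{equation}\label{B}
B(v,\psi):=\int\big[(\partial_tv-Rv)\,\psi-\langle\nabla v,\nabla\psi\rangle\big]\,d\mu .
\end{equation}
By mollification, it is enough to check $B(v,\psi)\ge0$ for smooth $\psi$. For these we integrate by parts, using $\partial_t\,dvol_{g(t)}=-R\,dvol_{g(t)}$. We find that $l$ satisfies (\ref{di}) in the sense of distributions if and only if
\begin{equation}\label{linear}
\int v\,(\partial_t\psi-\Delta\psi)\,d\mu\le0\qquad\text{for all smooth test functions }\psi,
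\end{equation}
that is, if and only if $\square^*v\le0$.

Now fix a smooth test function $\psi$ on $M\times(0,T)$. For large $i$, Theorem \ref{perelman} gives the inequality in (\ref{linear}) for $v_i:=(4\pi(t_i-t))^{-n/2}e^{-l_{p,t_i}}$. Along our subsequence, $v_i\to v_{p,T}$ uniformly on the support of $\psi$. Hence $v_{p,T}$ satisfies (\ref{linear}), and the equivalence with $t_0=T$ completes the proof. \qed

\section{Further consequences at singular time}

Nothing in this section is needed for Theorem \ref{main}. Since Lemma \ref{lip} is uniform in the base point and assumes no blow-up rate, the same proof gives more.

\begin{corollary}
Consider any Ricci flow on $[0,T)$, points $p_i\in M$ and times $t_i\nearrow T$. The conclusions of Theorem \ref{main} hold for the sequence $l_{p_i,t_i}$ in each of the following cases:
\begin{enumerate}
\item $\liminf_{i}l_{p_i,t_i}(q_0,s_0)<\infty$ at one point $(q_0,s_0)\in M\times(0,T)$;
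\item $M$ is closed.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Along a subsequence, $F_{p_i,t_i}(q_0,s_0)$ is bounded. In step 2, use this bound in place of $E_p$, with intervals $[a,b]$ containing $s_0$. Step 3 is unchanged.

(2) Perelman \cite[Section 7.1]{Pe} proved that $\min_Ml_{p,t_0}(\cdot,t)\le\frac n2$ for all $t<t_0$. Thus $\min_MF_{p_i,t_i}(\cdot,T/2)$ is bounded for large $i$. Since $(M,g(0))$ has finite diameter, Lemma \ref{lip} bounds the maximum as well, and (1) applies.
\end{proof}

\begin{remark}
Strong convergence of the gradients is not part of Theorem \ref{main}, but \cite{En} uses it again when discussing the reduced volume. It can be recovered afterwards by a linear version of the argument from \cite{MT}. Write $v=v_{p,T}$ and $w_i=v_i-v$. Fix a smooth test function $\chi$, and let $\epsilon_i\to0$ be the maximum of $|w_i|$ on its support. Testing with $\chi(\epsilon_i\pm w_i)$ gives $|B(u,\chi w_i)|\le\epsilon_iB(u,\chi)$ for both $u=v_i$ and $u=v$. With (\ref{B}) and the uniform Lipschitz bounds of step 2, this yields
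$$\int\chi\,|\nabla w_i|^2\,d\mu=-B(w_i,\chi w_i)+O(\epsilon_i)=O(\epsilon_i).$$
Hence $\nabla l_{p,t_i}=-\nabla v_i/v_i$ converges to $\nabla l_{p,T}$ in $L^2_{loc}(M\times(0,T))$ along the subsequence.
\end{remark}

\end{document}
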